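\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\A{\mathsf A}
\def\R{\mathbb R}
\def\g{\mathsf g}
\def\dd{\mathsf d}
\def\II{\mathrm{II}}
\def\Id{\mathrm{Id}}
\def\eps{\varepsilon}
\def\Lip{\mathrm{Lip}_0}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}
\title{The optimal dimension-free Lipschitz threshold for mean curvature flow on the half-space and on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the Dirichlet problem for graphical mean curvature flow in arbitrary dimension and codimension. On the half-space, and on every convex domain, we prove global well-posedness for all data that vanish on the boundary and have Lipschitz constant at most $1$. On these domains and on smooth bounded domains, local well-posedness holds for all data at Lipschitz distance less than $1$ from a smooth profile. Uniqueness holds among all classical solutions, with no gradient or growth assumption. The constant $1$ is optimal: for every $L>1$ there are, in high dimensions, $L$-Lipschitz data with no classical solution on any time interval. Such data, with a larger Lipschitz constant, exist whenever the dimension and the codimension are both at least two. The main ingredient is a two-point comparison principle, valid for any pair of solutions in any codimension.
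\end{abstract}

\section{Introduction}
\subsection*{Background and formulation of the problem}
The graphs $M_t=\{(x,f(t,x))\}\subset\R^d\times\R^N$ move by mean curvature when
\begin{equation}\label{mcf}
\partial_tf=\A[\nabla f]:\nabla^2f,\qquad \A[P]=(\Id+P^\top P)^{-1}.
\end{equation}
We study this system on a domain $\Omega\subset\R^d$, with the conditions
\begin{equation}\label{ibc}
f(0,\cdot)=f_0\ \text{ in }\Omega,\qquad f=0\ \text{ on }[0,T]\times\partial\Omega .
\end{equation}
Matrices carry the operator norm, so that $\|\nabla f_0\|_\infty$ is the Lipschitz constant of $f_0$. This quantity is invariant under parabolic scaling. We ask how large it may be if no further regularity is assumed.

For entire hypersurfaces it may be arbitrary, by the work of Ecker and Huisken \cite{EH}. In higher codimension the avoidance principle fails, and there are singular Lipschitz minimal graphs \cite{LO}. Wang \cite{Wsm} proved smoothing for submanifolds of small local Lipschitz norm. Koch and Lamm \cite{KL} proved well-posedness on $\R^d$ when $\|\nabla f_0\|_\infty$ is sufficiently small.

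Explicit conditions are known for smooth data. For maps between compact manifolds they go back to Wang \cite{Winv} and Tsui and Wang \cite{TW}. Lubbe \cite{Lu} treated smooth, strictly length-decreasing entire graphs, and Savas-Halilaj and Smoczyk \cite{SS} treated smooth, uniformly area-decreasing ones of codimension two. The flow with fixed boundary was used to construct minimal graphs by Wang \cite{Wdir}, Ding, Jost and Xin \cite{DJX}, and Li and Zhou \cite{LZ}, under conditions that involve second derivatives of the data.

For rough data, explicit conditions are known in the Lagrangian case, where \eqref{mcf} reduces to a scalar equation. Chau, Chen and He \cite{CCH} allowed any Lipschitz constant below $1$. Chau, Chen and Yuan \cite{CCY} reached $1+\eta(d)$, with a small dimensional constant $\eta(d)>0$.

Our starting point is the paper of Chen, Hu and Nguyen \cite{CHN}. On the half-space and on smooth bounded domains, they solve \eqref{mcf}--\eqref{ibc} locally for data in the $W^{1,\infty}$-closure of the smooth maps vanishing on $\partial\Omega$. Their solution is global if the data are also smaller than an unspecified $\eps_0$, and it is unique in a time-weighted H\"older class. They leave aside the case of general Lipschitz data. We replace the closure condition by ``distance less than $1$'', we show that $\eps_0=1$ is admissible on convex domains, and we prove that neither constant can be increased in all dimensions at once.

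\subsection*{Main results}
A \emph{classical solution} on $[0,T]$ is a map $f\in C([0,T]\times\overline\Omega;\R^N)$ that is $C^1$ in $t$ and $C^2$ in $x$ on $(0,T]\times\Omega$ and satisfies \eqref{mcf}--\eqref{ibc}. No bound on $f$ or $\nabla f$ is part of this definition.

Let $\Lip(\Omega)$ be the space of Lipschitz maps $\overline\Omega\to\R^N$ vanishing on $\partial\Omega$. A \emph{profile} is a map $\phi\in C^3(\R^d;\R^N)$ whose derivatives of orders $1,2,3$ are bounded. For $f_0\in\Lip(\Omega)$ put
\[
\delta(f_0)=\inf\big\{\|\nabla(f_0-\phi)\|_{L^\infty(\Omega)}:\ \phi\text{ is a profile},\ \phi|_{\partial\Omega}=0\big\}\le\|\nabla f_0\|_\infty .
\]
For $k\ge2$ and $\kappa\in(0,1)$, regularization is measured by
\[
\|f\|_{X_T^{k,\kappa}}=\sup_{0<t\le T}\Big[\sum_{j=1}^kt^{\frac{j-1}2}\|\nabla^jf(t)\|_\infty+t^{\frac{k-1+\kappa}2}\big\|(\nabla^kf,\nabla^{k-2}\partial_tf)(t)\big\|_{\dot C^\kappa}\Big].
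\]

\begin{theorem}[Half-space and convex domains]\label{T1}
Let $d,N\ge1$, and let $\Omega\subset\R^d$ be open and convex, possibly unbounded or equal to $\R^d$. Let $f_0\in\Lip(\Omega)$.
\begin{enumerate}
\item[(i)] If $\delta(f_0)<1$, there is a unique classical solution on some interval $[0,T_0]$. More precisely, fix $\ell\in(0,1)$ and a profile $\phi$ vanishing on $\partial\Omega$. There are $T_0\in(0,1]$ and $C$ such that all data with $\|\nabla(f_0-\phi)\|_\infty\le\ell$ have a unique classical solution on $[0,T_0]$, and any two of these solutions satisfy
\begin{equation}\label{locest}
\|\nabla(f(t)-\phi)\|_\infty<1,\qquad\|f(t)-g(t)\|_\infty\le C\|f_0-g_0\|_\infty .
\end{equation}
\item[(ii)] If $\ell:=\|\nabla f_0\|_\infty\le1$, there is a unique global classical solution, and $\|\nabla f(t)\|_\infty\le\ell$. If $g_0$ is a second datum with $\|\nabla g_0\|_\infty\le1$ and $\eps=\|f_0-g_0\|_\infty$, then
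\begin{equation}\label{dep}
\|f(t)-g(t)\|_\infty^2\le\min\Big\{\frac{\eps^2}{1-\ell^2},\ \eps^2+6\eps\sqrt{dt}\Big\},
\end{equation}
where the first entry is omitted when $\ell=1$.
\end{enumerate}
If $\Omega=\R^d_+$, then for all $k\ge2$ and $\kappa\in(0,1)$,
\begin{equation}\label{smooth}
\|f\|_{X_T^{k,\kappa}}\le C\|\nabla f_0\|_\infty,
\end{equation}
with $T=T_0$ in (i) and $T=\infty$ in (ii). Here $C$ depends on $d,N,k,\kappa$, and in (i) also on $\phi$.
\end{theorem}

We say that $\Omega$ has \emph{exterior radius} $r$ if each point of $\partial\Omega$ lies on the boundary of an open ball of radius $r$ disjoint from $\Omega$. For convex $\Omega$ we allow $r=\infty$, and terms containing $1/r$ are then zero.

\begin{theorem}[Bounded domains]\label{T2}
Let $k\ge2$, $\kappa\in(0,1)$, and let $\Omega$ be a bounded domain with $C^{k+1}$ boundary and exterior radius $r$. Let $f_0\in\Lip(\Omega)$.
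\begin{enumerate}
\item[(i)] Theorem~\ref{T1}(i) holds on $\Omega$, together with \eqref{smooth} for $T=T_0$.
\item[(ii)] Suppose that
\begin{equation}\label{glob}
\ell_1^2:=\|\nabla f_0\|_\infty^2+\frac{64\,d}{r}\|f_0\|_\infty\le1 .
\end{equation}
Then there is a unique global classical solution. It satisfies $\|\nabla f(t)\|_\infty\le\ell_1$, the estimate \eqref{smooth} with $T=1$, and
\begin{equation}\label{decay}
\|f(t)\|_{C^{k+\kappa}(\overline\Omega)}\le Ce^{-\lambda_1t}\|f_0\|_\infty,\qquad t\ge1,
\end{equation}
where $\lambda_1$ is the first Dirichlet eigenvalue of $-\Delta$ in $\Omega$. Two data satisfying \eqref{glob} obey \eqref{dep}, with $\ell=\|\nabla f_0\|_\infty$.
\end{enumerate}
The constants may now depend on $\Omega$ as well.
\end{theorem}

\begin{theorem}[Optimality]\label{T3}
Assume one of the following.
\begin{enumerate}
\item[(i)] $1<L\le2$ and $N\ge d\ge10^9(L-1)^{-4}$.
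\item[(ii)] $d,N\ge2$, and $L$ is sufficiently large in terms of $d$ and $N$.
\end{enumerate}
Let $\Omega\subset\R^d$ be any nonempty open set. Then there is an $L$-Lipschitz map $f_0$, compactly supported in $\Omega$, for which no classical solution exists on any interval $[0,T]$, $T>0$. There is also an $L$-Lipschitz map in $C_c^\infty(\Omega;\R^N)$ for which no global classical solution exists. Both maps can be taken arbitrarily small in $L^\infty$.
\end{theorem}

\begin{remark}
The data in \cite[Theorems 1.1 and 1.2]{CHN} satisfy $\delta(f_0)=0$ and are therefore $C^1$. Theorems~\ref{T1} and~\ref{T2} cover those data and also allow corners. In addition, \eqref{smooth} has none of the loss of a normal derivative that occurs in \cite{CHN} at a curved boundary.
\end{remark}

\begin{remark}
For $N=d$, the data in Theorem~\ref{T3}(i) are gradients. Hence the constant of \cite{CCY} must satisfy $\eta(d)=O(d^{-1/4})$.
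\end{remark}

\begin{remark}
The constant $1$ is optimal among constants independent of the dimensions. We do not determine the best constant for a fixed pair $(d,N)$. Nor do we settle the borderline case $\delta(f_0)=1$ of the local theory, beyond the data covered by Theorem~\ref{T1}(ii).
\end{remark}

\subsection*{Main ideas of the proofs}
\emph{1. A comparison principle in arbitrary codimension.} For any two solutions $f,g$, the function
\[
|f(t,x)-g(t,x')|^2-|x-x'|^2
\]
is a subsolution of a degenerate parabolic equation in $(t,x,x')$. Doubling variables is a standard device for scalar equations \cite{IL,AC}. Related arguments for hypersurfaces include Neel's couplings of Brownian motions \cite{Ne} and the distance estimates of \cite{CM}. The new point is Lemma~\ref{coupling}, which provides a favorable coupling of \emph{any} two $d$-planes in $\R^{d+N}$. Taking $g=f$ gives the Lipschitz bound, and taking $x'=x$ gives uniqueness.

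\medskip\noindent
\emph{2. The boundary.} If $x'\in\partial\Omega$, the two-point function is controlled by a linear growth bound for $|f|$ near $\partial\Omega$. We prove this bound with a barrier that needs no a priori ellipticity.

\medskip\noindent
\emph{3. Regularity.} As in \cite{CCH}, curvature is bounded by a blow-up argument. The required Liouville theorem rests on Wang's evolution equation for the volume element \cite{Winv} and Huisken's monotonicity formula \cite{Hu}. At the boundary we apply Krylov's scalar estimate \cite{Kr} to each component; compare \cite{Di} in the elliptic case.

\medskip\noindent
\emph{4. Folding.} In high dimensions, an equivariant graph moves approximately by decreasing $|z|^2$ at the constant rate $2d$. This motion overturns a tent-shaped profile of slope larger than $1$. Equivariant Lagrangian flows are a known source of singularities \cite{Nev}, and to our knowledge the loss of graphicality for such flows with large slope was first observed by Neves and Yuan. Our argument is local and assumes no symmetry of the solution. It can therefore be repeated at infinitely many scales.

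\medskip
Section~\ref{S2} contains the comparison principle and the curvature estimate. Theorems~\ref{T1}, \ref{T2} and~\ref{T3} are proved in Sections~\ref{S3}, \ref{S4} and~\ref{S5}, respectively. The Liouville theorem is proved in Appendix~\ref{S6}.

\section{Preliminaries}\label{S2}
This section fixes notation and develops the tools shared by the three theorems.

\subsection{Notation and linear theory}
We write $\dd(x)=\operatorname{dist}(x,\partial\Omega)$. Statements about $\partial\Omega$ are void when $\Omega=\R^d$. A map $h\in\Lip(\Omega)$ is extended by zero. The extension has Lipschitz constant $\|\nabla h\|_\infty$, and $|h|\le\|\nabla h\|_\infty\dd$. For a profile $\phi$ we put $M_j=\|\nabla^j\phi\|_\infty$, using the norms of multilinear maps. We shall also use classical solutions \emph{with boundary values $\phi$}, for which $f=\phi$ on $[0,T]\times\partial\Omega$ and $f_0-\phi\in\Lip(\Omega)$.

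We call $\Omega$ \emph{regular at scale $R$} if, in suitable orthonormal coordinates centered at any boundary point, $\Omega\cap B_R=\{x_d>\gamma(x_1,\dots,x_{d-1})\}\cap B_R$, where $\gamma(0)=0$, $\nabla\gamma(0)=0$ and $R|\nabla^2\gamma|+R^2|\nabla^3\gamma|\le1$. A bounded $C^3$ domain is regular at all small scales.

We use three classical results. H\"older spaces on cylinders are the parabolic ones, and $a$ denotes a bounded, uniformly elliptic matrix field.
\begin{itemize}
\item[(L1)] \emph{Schauder estimates} \cite{LSU,Li}. Let $u$ be a classical solution of $\partial_tu=a:\nabla^2u$ in the intersection of a backward cylinder with $\R\times\Omega$. Let $k\geq2$ and $a\in C^{k-2+\kappa}$, and let $\partial\Omega$ and the values of $u$ on it be $C^{k+\kappa}$. Then $u\in C^{k+\kappa}$ up to $\partial\Omega$ in any smaller backward cylinder. Its norm there is at most a constant times the sum of $\sup|u|$ and the norm of the boundary values.
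\item[(L2)] \emph{Short-time existence} \cite[Theorem 8.2]{Li}. Let $\Omega$ be a bounded $C^3$ domain, and let $f_0\in C^2(\overline\Omega)$ equal a profile $\phi$ on $\partial\Omega$. Then there is a classical solution with boundary values $\phi$ on an interval $[0,\tau]$, with $\nabla f$ H\"older continuous on $[0,\tau]\times\overline\Omega$. The time $\tau$ depends only on $\Omega$, $\phi$ and a bound for $\|f_0\|_{C^2}$. The cited proof applies Schauder's fixed point theorem to the linear problem $\partial_tf=\A[\nabla g]:\nabla^2f$. That problem is diagonal, so the proof is the same for every $N$.
\item[(L3)] \emph{Krylov's boundary estimate} \cite{Kr}, \cite[Chapter VII]{Li}. Let $\partial_tu=a:\nabla^2u$ in $Q_R^+=(-R^2,0]\times(B_R\cap\R^d_+)$, with $u=0$ on $\{x_d=0\}$. Then, for $\rho\le R/2$,
\[
\osc_{Q_\rho^+}\frac u{x_d}\le C\Big(\frac\rho R\Big)^\alpha\frac1R\sup_{Q_R^+}|u|,
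\]
where $C$ and $\alpha>0$ depend only on $d$ and the ellipticity constants.
\end{itemize}
If a solution of \eqref{mcf} has bounded $\nabla f$ and $\nabla^2f$, then $\partial_tf$ is bounded. By interpolation $\nabla f$ is then $\frac12$-H\"older in $t$, so (L1) applies with $a=\A[\nabla f]$ and can be iterated.

\subsection{Coupling two tangent planes}
\begin{lemma}\label{coupling}
Let $P\in\R^{N\times d}$ and $q(x,y)=|y-Px|^2-|x|^2$. Any two $d$-dimensional subspaces $S,S'$ of $\R^d\times\R^N$ have orthonormal bases $(e_i)$, $(e_i')$ such that
\[
\sum_{i=1}^dq(e_i-e_i')\ge0 .
\]
\end{lemma}
\begin{proof}
We use two properties of $q$. We have $q(z)\ge-|z|^2$ for all $z$, and $q(z)=|z|^2$ for $z\in\{0\}\times\R^N$.

Denote the associated bilinear form by $q(\cdot,\cdot)$. The singular value decomposition gives orthonormal bases with $q(e_i,e_j')=-\sigma_i\delta_{ij}$ and $\sigma_i\ge0$. For $u=\sum u_ie_i$ and $v=\sum v_ie_i'$, define
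\[
\Lambda(u)=q(u)+\sum\sigma_iu_i^2,\qquad\Lambda'(v)=q(v)+\sum\sigma_iv_i^2 .
\]
Since $q(u-v)=q(u)+q(v)+2\sum\sigma_iu_iv_i$, we have
\begin{equation}\label{dual}
q(u-v)\le\Lambda(u)+\Lambda'(v),\qquad\sum q(e_i-e_i')=\tr\Lambda+\tr\Lambda' .
\end{equation}
Let $\mu_1\le\dots\le\mu_d$ and $\mu_1'\le\dots\le\mu_d'$ be the eigenvalues of $\Lambda$ and $\Lambda'$. It suffices to show that $\mu_j+\mu'_{d+1-j}\ge0$ for each $j$. Let $U\subset S$ be spanned by the first $j$ eigenvectors of $\Lambda$, and let $U'\subset S'$ be spanned by the first $d+1-j$ eigenvectors of $\Lambda'$. By \eqref{dual}, we need only find unit vectors $u\in U$ and $v\in U'$ with $q(u-v)\ge0$.

If $U\cap U'\ne\{0\}$, take $u=v$. Otherwise $U+U'$ has dimension $d+1$, so it contains a unit vector $w\in\{0\}\times\R^N$. Choose unit vectors $u\in U$ and $v\in U'$ whose span contains $w$. This span is a $2$-plane. Completing $w$ to an orthonormal basis of it shows that the trace of $q$ on the plane is at least $1-1=0$. The vectors $u-v$ and $u+v$ form an orthogonal basis of the same plane, so $q$ is nonnegative on one of them. Replace $v$ by $-v$ if necessary.
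\end{proof}

\subsection{The two-point maximum principle}
Let $f$ solve \eqref{mcf}, and put $F=(x,f)$ and $\Box=\partial_t-\A[\nabla f]:\nabla^2$. Then $\Box F=0$. If $e_i=(a_i,\nabla f\,a_i)$ is an orthonormal basis of the tangent plane, then $\sum a_i\otimes a_i=\A[\nabla f]$. Therefore
\begin{equation}\label{chain}
\Box\,\Psi(t,F)=\partial_t\Psi-\sum_i\nabla^2\Psi(e_i,e_i),\qquad\text{and in particular}\quad\Box(|F|^2+2dt)=0 .
\end{equation}
Let $g$ be a second solution, evaluated at $(t,x')$, and put $G=(x',g)$. Let $e_i'=(b_i,\nabla g\,b_i)$ be an orthonormal basis of its tangent plane. At the point $(t,x,x')$ define, with frozen coefficients,
\[
\Box_2=\partial_t-\sum_i(a_i\cdot\nabla_x+b_i\cdot\nabla_{x'})^2 .
\]
For every choice of the two bases, $\Box_2F=\Box_2G=0$. We call $u(t,x,x')$ a \emph{subsolution} if, at each point of $(0,T]\times\Omega\times\Omega$, some choice of bases gives $\Box_2u\le0$.

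\begin{lemma}\label{MP}
Let $u$ be a subsolution that is continuous on $[0,T]\times\overline\Omega\times\overline\Omega$ and satisfies $u\le C(1+|F|^2+|G|^2)$. If $u\le0$ whenever $t=0$, $x\in\partial\Omega$ or $x'\in\partial\Omega$, then $u\le0$ everywhere. The analogous statement holds for functions $u(t,x)$ with $\Box u\le0$.
\end{lemma}
\begin{proof}
Put $p=|F|^2+|G|^2+(4d+8)t$. For any bases, $\Box_2p=8$ and
\[
\Box_2p^2=16p-8\sum_i(F\cdot e_i+G\cdot e_i')^2\ge0 .
\]
Since $p\ge|x|^2+|x'|^2$, the function $u-\beta(p^2+t)$ attains its maximum for each $\beta>0$. At a maximum in $(0,T]\times\Omega\times\Omega$, its image under $\Box_2$ would be nonnegative for all bases. This is impossible, because it is at most $-\beta$ for some bases. Hence $u\le\beta(p^2+t)$, and we let $\beta\to0$. For the one-point statement, omit $G$.
\end{proof}

\begin{lemma}\label{time}
Let $f$ be a classical solution with boundary values $\phi$, and let $f_0$ be $L$-Lipschitz. Then $\|f(t)\|_\infty\le\|f_0\|_\infty$ and $|f(t,x)-f_0(x)|\le L\sqrt{2dt}$.
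\end{lemma}
\begin{proof}
Let $n\in\R^N$ be a unit vector. Apply Lemma~\ref{MP} to $n\cdot f-\|f_0\|_\infty$ and, using $\A\le\Id$, to
\[
n\cdot\big(f(t,x)-f_0(x_0)\big)-\frac L2\Big(\beta+\frac{|x-x_0|^2+2dt}\beta\Big).
\]
Then set $x=x_0$ and optimize in $\beta>0$.
\end{proof}

The next lemma is the form in which Lemma~\ref{coupling} will be used.

\begin{lemma}\label{twopoint}
Let $f,g$ solve \eqref{mcf} and let $\phi$ be a profile. Put $h=f-\phi$, $\tilde h=g-\phi$, $s=|x-x'|$ and $W=h(t,x)-\tilde h(t,x')$. Given bases as above, put
\[
D^2=\sum_i|a_i-b_i|^2,\qquad E^2=\sum_i|\nabla h\,a_i-\nabla\tilde h\,b_i|^2 .
\]
Then $D^2\le4d$, $\Box_2s^2=-2D^2$ and $\Box_2|W|^2=2W\cdot\Box_2W-2E^2$. At each point the bases can be chosen so that
\begin{equation}\label{DE}
D\le E+\sqrt d\,M_2s,\qquad|\Box_2W|\le2\sqrt d\,M_2D+dM_3s .
\end{equation}
In particular, $|f(t,x)-g(t,x')|^2-\ell^2s^2$ is a subsolution for every $\ell\in[0,1]$.
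\end{lemma}
\begin{proof}
The first assertions follow from $|a_i|,|b_i|\le1$ and the product rule. Choose the bases by Lemma~\ref{coupling} with $P=\nabla\phi(x)$. Then
\[
D^2\le\sum_i|\nabla f\,a_i-\nabla g\,b_i-P(a_i-b_i)|^2=\sum_i\big|\nabla h\,a_i-\nabla\tilde h\,b_i+(P-\nabla\phi(x'))b_i\big|^2,
\]
which gives the first inequality in \eqref{DE}. The second follows from
\[
\Box_2W=\sum_i\big[\nabla^2\phi(x)(a_i,a_i)-\nabla^2\phi(x')(b_i,b_i)\big].
\]
For the last assertion take $\phi=0$.
\end{proof}

\subsection{The curvature estimate}
\begin{proposition}\label{curv}
Let $x_0\in\overline\Omega$, and assume that $\overline{B_R(x_0)}\subset\Omega$ or that $\Omega$ is regular at scale $R$. Let $f$ solve \eqref{mcf} in $Q=[t_0-R^2,t_0]\times(\overline\Omega\cap\overline{B_R(x_0)})$, with $\partial_tf$ and $\nabla^2f$ continuous on $Q$. Suppose that $f=\phi$ at the points of $Q$ over $\partial\Omega$, and that
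\[
|\nabla f-\nabla\phi|\le1\ \text{ in }Q,\qquad M_1+RM_2+R^2M_3\le M .
\]
Then $|\nabla^2f(t_0,x_0)|\le C(d,N,M)/R$.
\end{proposition}
\begin{proof}
By scaling and translation, assume $R=1$ and $(t_0,x_0)=(0,0)$. Suppose that $|\nabla^2f_j(0,0)|\to\infty$ along a sequence $(f_j,\phi_j,\Omega_j)$. Put $\sigma=1-\max\{|x|,|t|^{1/2}\}$, and let $(t_j,x_j)$ maximize $\sigma|\nabla^2f_j|$. Let $\sigma_j$ and $K_j$ be the values of $\sigma$ and $|\nabla^2f_j|$ there. Then $\sigma_jK_j\to\infty$, and $|\nabla^2f_j|\le2K_j$ on the backward cylinder of radius $\sigma_j/2$ at $(t_j,x_j)$. The solutions
\[
u_j(t,x)=K_j\big[f_j(t_j+K_j^{-2}t,\ x_j+K_j^{-1}x)-f_j(t_j,x_j)\big]
\]
therefore satisfy $|\nabla u_j|\le1+M$ and $|\nabla^2u_j|\le2$ on cylinders whose radii tend to infinity. Moreover $|\nabla^2u_j(0,0)|=1$.

Along a subsequence, $\nabla\phi_j(x_j)\to P$ and the rescaled domains converge locally in $C^3$ to $\R^d$ or to a half-space. The second and third derivatives of the rescaled profiles tend to zero. By (L1), a further subsequence converges, together with $\partial_t u_j$, $\nabla u_j$ and $\nabla^2u_j$, locally uniformly up to the boundary. The limit $u$ solves \eqref{mcf} for $t\le0$, and
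\[
|\nabla u-P|\le1,\qquad|\nabla^2u|\le2,\qquad|\nabla^2u(0,0)|=1 .
\]
On $\R^d$ this contradicts Lemma~\ref{liouville}. On a half-space, which we write as $\{x_d>0\}$, the boundary values of $u$ are $Px+c$ for a constant $c$. Thus $v=u-Px-c$ satisfies $\partial_tv=\A[\nabla u]:\nabla^2v$ and $|v|\le x_d$. Letting $R\to\infty$ in (L3) shows that $v/x_d$ is constant. So $\nabla^2u=0$, which is again a contradiction.
\end{proof}

\section{Well-posedness on the half-space and on convex domains}\label{S3}
This section proves Theorem~\ref{T1}. The estimates and the construction are stated so that they also cover bounded domains. Throughout, $\Omega$ is convex or is a bounded $C^3$ domain, and it has exterior radius $r$.

\subsection{A priori estimates}
We begin with the growth of a solution away from the boundary.

\begin{lemma}\label{barrier}
Let $f$ be a classical solution on $[0,T]$ with boundary values $\phi$. Put $h=f-\phi$, and assume $\|\nabla h(0)\|_\infty\le\ell$.
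\begin{enumerate}
\item[(a)] If $\Omega$ is convex and $\phi=0$, then $|h|\le\ell\,\dd$.
\item[(b)] Let $r<\infty$ and $\ell<\ell_1\le1$. Put $K=2d(4+2M_1)^2(M_2+1/r)$ and $b=(\ell_1-\ell)/K$. If
\begin{equation}\label{height}
|h|\le\tfrac12(\ell+\ell_1)\max\{b,\dd\}\quad\text{on }[0,T]\times\Omega,
\end{equation}
then $|h|\le\ell_1\dd$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $x_*\in\Omega$ and a nearest boundary point $x_0$.

(a) Let $\nu$ be the inner unit normal of a supporting hyperplane at $x_0$. Then $\dd(x)\le\nu\cdot(x-x_0)$ on $\overline\Omega$, with equality at $x_*$. Apply Lemma~\ref{MP} to $n\cdot f-\ell\,\nu\cdot(x-x_0)$ for every unit vector $n$.

(b) By \eqref{height} we may assume $\dd(x_*)<b$. Let $\rho$ be the distance to the exterior ball at $x_0$. Then $\dd\le\rho$ in $\Omega$, with equality at $x_*$, and $0\le\nabla^2\rho\le\Id/r$. Put $\psi(s)=\ell_1s-Ks^2/2$. On $[0,b]$ we have $\ell\le\psi'\le1$, and $\psi(b)=\frac12(\ell+\ell_1)b\le1/K$.

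On $[0,T]\times(\Omega\cap\{\rho<b\})$ we have $|h|\le\psi(b)$ by \eqref{height}. Hence $|h|-\psi(\rho)\le0$ on the parabolic boundary of this bounded set. Suppose that $|h|-\psi(\rho)$ has a positive maximum. At that point put
\[
n=\frac h{|h|},\qquad B=\sum_i\big(|\nabla h\,a_i|^2-(n\cdot\nabla h\,a_i)^2\big).
\]
There $|\nabla|h||=\psi'\le1$. Since $\Box h=\A[\nabla f]:\nabla^2\phi$, we also have
\[
0\le\Box\big(|h|-\psi(\rho)\big)\le dM_2-\frac B{|h|}-K\,\nabla\rho\cdot\A[\nabla f]\nabla\rho+\frac dr .
\]
Using $|h|\le1/K$, we obtain
\begin{equation}\label{contra}
B+\nabla\rho\cdot\A[\nabla f]\nabla\rho\le\tfrac12(4+2M_1)^{-2}.
\end{equation}
In particular $B\le\frac14$. Every unit tangent vector $(a,\nabla f\,a)$ therefore satisfies
\[
1\le|a|+|\nabla\phi\,a|+|n\cdot\nabla h\,a|+\sqrt B\le(2+M_1)|a|+\tfrac12 .
\]
This means that $\A[\nabla f]\ge(4+2M_1)^{-2}\Id$, contradicting \eqref{contra}. So $|h(t,x_*)|\le\psi(\dd(x_*))\le\ell_1\dd(x_*)$.
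\end{proof}

\begin{proposition}\label{apglob}
Let $f,g$ be classical solutions on $[0,T]$ with zero boundary values, whose data satisfy \eqref{glob}. Then $\|\nabla f(t)\|_\infty\le\ell_1$, and \eqref{dep} holds with $\ell=\|\nabla f_0\|_\infty$.
\end{proposition}
\begin{proof}
We first check that $|f|\le\ell_1\dd$. For $r=\infty$ this is Lemma~\ref{barrier}(a), and for $f_0=0$ it follows from Lemma~\ref{time}. In the remaining case we use Lemma~\ref{barrier}(b) with $\phi=0$. Here $K=32d/r$ and
\[
\tfrac12(\ell+\ell_1)b=\frac{\ell_1^2-\ell^2}{2K}=\|f_0\|_\infty,
\]
so \eqref{height} follows from Lemma~\ref{time}. In the same way $|g|\le\dd$.

The function $|f(t,x)-f(t,x')|^2-\ell_1^2s^2$ is thus nonpositive if $t=0$, $x\in\partial\Omega$ or $x'\in\partial\Omega$. By Lemmas~\ref{twopoint} and~\ref{MP} it is nonpositive everywhere. This is the gradient bound.

Next put $\Phi=|f(t,x)-g(t,x')|^2-s^2$. This is a subsolution, and $\Phi\le0$ if $x$ or $x'$ lies on $\partial\Omega$. At $t=0$ we have $\Phi\le(\eps+\ell s)^2-s^2$. If $\ell<1$, this is at most $\eps^2/(1-\ell^2)$, and Lemma~\ref{MP} gives the first bound in \eqref{dep}. For any $\ell\le1$ it is at most $\eps^2+2\eps s$. Since $\Box_2(s^2+8dt)\ge0$ for all bases, Lemma~\ref{MP} yields
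\[
\Phi\le\eps^2+\eps\Big(\beta+\frac{s^2+8dt}\beta\Big)\qquad\text{for all }\beta>0 .
\]
Setting $s=0$ and $\beta=\sqrt{8dt}$ gives the second bound.
\end{proof}

\begin{proposition}\label{aploc}
Let $\ell\in(0,1)$, $r<\infty$, and let $\phi$ be a profile. There are $T_0\in(0,1]$ and $C$, depending only on $d,\ell,r,M_1,M_2,M_3$, with the following property. Let $f,g$ be classical solutions on $[0,T]$, $T\le T_0$, with boundary values $\phi$. If $\|\nabla(f_0-\phi)\|_\infty\le\ell$ and $\|\nabla(g_0-\phi)\|_\infty\le\ell$, then \eqref{locest} holds.
\end{proposition}
\begin{proof}
Fix $\ell<\ell_1<\ell_2<1$ and use the notation of Lemmas~\ref{twopoint} and~\ref{barrier}. Lemma~\ref{time} gives $|h|\le\ell\,\dd+(1+M_1)\sqrt{2dt}$. So \eqref{height} holds if $(1+M_1)\sqrt{2dT_0}\le\frac12(\ell_1-\ell)b$. It follows that $|h|\le\ell_1\dd$, and likewise $|\tilde h|\le\ell_1\dd$.

Let $\Phi=|W|^2-\lambda(t)s^2$, where $\ell_1^2\le\lambda(t)\le\ell_2^2$. Choose the bases so that \eqref{DE} holds. Since $1+\ell_2^2<2$, Young's inequality gives $(1+\ell_2^2)D^2\le2E^2+Cs^2$. Hence
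\begin{align*}
\Box_2\Phi&=2W\cdot\Box_2W-2E^2+2\lambda D^2-\lambda's^2\\
&\le C|W|(D+s)-(1-\ell_2^2)D^2+Cs^2-\lambda's^2\\
&\le C_1(|W|^2+s^2)-\lambda's^2\ \le\ C_1\Phi+(2C_1-\lambda')s^2,
\end{align*}
where $C_1$ does not depend on the function $\lambda$. Take $\lambda(t)=\ell_1^2+2C_1t$, and decrease $T_0$ so that $\lambda(T_0)\le\ell_2^2$. Then $e^{-C_1t}\Phi$ is a subsolution. It is nonpositive if $x$ or $x'$ lies on $\partial\Omega$. With $\eps=\|f_0-g_0\|_\infty$, we have at $t=0$
\[
\Phi\le(\eps+\ell s)^2-\ell_1^2s^2\le\frac{\eps^2}{\ell_1^2-\ell^2}.
\]
Lemma~\ref{MP} now gives $|W|^2\le\ell_2^2s^2+C\eps^2$. The choice $g=f$ yields the first estimate in \eqref{locest}, and the choice $x'=x$ yields the second.
\end{proof}

\subsection{Construction of the solution}
\begin{proposition}\label{exist}
Let $f_0\in\Lip(\Omega)$, and assume one of the following.
\begin{enumerate}
\item[(A)] The profile $\phi$ vanishes on $\partial\Omega$, $\|\nabla(f_0-\phi)\|_\infty\le\ell$ with $\ell\in(0,1)$, and $T$ is the time $T_0$ of Proposition~\ref{aploc}, computed with $r=1$ if $\Omega$ is convex.
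\item[(B)] $\phi=0$, condition \eqref{glob} holds, $\ell=\|\nabla f_0\|_\infty$, and $T<\infty$ is arbitrary.
\end{enumerate}
Then a classical solution exists on $[0,T]$. If $\Omega$ is the half-space or a bounded $C^{k+1}$ domain, the solution is of class $C^{k+\kappa}$ up to $\partial\Omega$ for $t>0$, and \eqref{smooth} holds with $\min\{T,1\}$ in place of $T$. On the half-space in case (B), \eqref{smooth} holds with a constant independent of $T$.
\end{proposition}
\begin{proof}
Constant data are stationary, so we may assume $\ell>0$. Put $h_0=f_0-\phi$.

\medskip\noindent\textbf{Step 1: Approximation.}
The map $S_\eps(y)=\min\{(|y|-\eps)_+,\eps^{-1}\}\,y/|y|$ is bounded and $1$-Lipschitz, and $S_\eps\circ h_0$ vanishes where $\dd\le\eps/\ell$. Multiply $(1-\eps)S_\eps\circ h_0$ by a cutoff that equals $1$ on a large ball and has sufficiently small gradient, and then mollify. This gives $h_j\in C_c^\infty(\Omega;\R^N)$ with
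\[
\|\nabla h_j\|_\infty\le\ell,\qquad\|h_j\|_\infty\le\|h_0\|_\infty,\qquad h_j\to h_0\ \text{ locally uniformly}.
\]
If $\Omega$ is a bounded $C^3$ domain, put $\Omega_j=\Omega$. Otherwise exhaust $\Omega$ by bounded smooth convex domains $\Omega_j\supset\operatorname{supp}h_j$. For the half-space take $\Omega_j=R_j\Omega_*$ with $R_j\to\infty$, where $\Omega_*$ is a bounded smooth convex domain that coincides with $\R^d_+$ near $0$.

\medskip\noindent\textbf{Step 2: The approximate problems.}
By (L2) there is a short-time solution $f_j$ on $\Omega_j$, with datum $\phi+h_j$ and boundary values $\phi$. By (L1) it is $C^{2+\kappa}$ up to the boundary for $t>0$. As long as it exists and $t\le T$, Proposition~\ref{aploc} or~\ref{apglob} gives $|\nabla(f_j-\phi)|\le1$. Proposition~\ref{curv} then bounds $\|f_j(t)\|_{C^2}$ uniformly for $t$ away from $0$.

We can therefore restart (L2) with a fixed time step until $T$ is reached. The concatenated map has a H\"older continuous gradient. By uniqueness for the linear problem with coefficients $\A[\nabla f_j]$, it coincides with the classical solution of that problem. So it is regular across the restarting times.

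\medskip\noindent\textbf{Step 3: Passage to the limit.}
Extend $f_j-\phi$ by zero. These maps are $1$-Lipschitz in $x$. They are uniformly $\frac12$-H\"older in $t$, by Lemma~\ref{time} applied from an arbitrary initial time. Hence a subsequence of $(f_j)$ converges locally uniformly on $[0,T]\times\R^d$, and the limit $f$ satisfies \eqref{ibc}. The interior case of Proposition~\ref{curv} and (L1) give uniform $C^{2+\kappa}$ bounds on compact subsets of $(0,T]\times\Omega$. So $f$ is a classical solution.

\medskip\noindent\textbf{Step 4: Weighted estimates.}
Let $\Omega$ be the half-space or a bounded $C^{k+1}$ domain, and let $t\le\min\{T,1\}$. On the half-space in case (B), let $t\le T$ be arbitrary. For large $j$, Proposition~\ref{curv} applies at every point of $\overline{\Omega_j}$ with $R=c\sqrt t$, where $c>0$ is fixed. Thus $|\nabla^2f_j(t)|\le Ct^{-1/2}$. By (L1), $f$ is $C^{2+\kappa}$ up to $\partial\Omega$ and obeys the same bound. For $1\le t\le T$ the same reasoning applies with $R=c$.

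Fix $x_0\in\overline\Omega$. Put $y_0=0$ if $B_{\sqrt t}(x_0)$ meets $\partial\Omega$, and $y_0=f_0(x_0)$ otherwise. For $\frac12\le\tau\le1$ and $|\xi|<1$, consider on the rescaled domain
\[
u(\tau,\xi)=t^{-1/2}\big[f(t\tau,x_0+\sqrt t\,\xi)-y_0\big].
\]
This map solves \eqref{mcf}, vanishes on the rescaled boundary, and has bounded first and second derivatives. Iterating (L1) bounds $\A[\nabla u]$ in $C^{k-2+\kappa}$ on a smaller cylinder. Lemma~\ref{time} gives $|u|\le C\|\nabla f_0\|_\infty$. One more application of (L1) bounds the $C^{k+\kappa}$ norm of $u$, on a cylinder of fixed size at $(1,0)$, by $C\|\nabla f_0\|_\infty$. Scaling back gives \eqref{smooth}. H\"older quotients at distances larger than a fixed multiple of $\sqrt t$ are controlled by the supremum norms.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}
For (i), existence is Proposition~\ref{exist}(A). Proposition~\ref{aploc} gives \eqref{locest} for arbitrary classical solutions, and the case $g_0=f_0$ is uniqueness.

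For (ii), take $r=\infty$, so that \eqref{glob} reads $\ell_1=\ell\le1$. Proposition~\ref{exist}(B) gives a solution on every $[0,T]$. Proposition~\ref{apglob} gives the gradient bound and \eqref{dep}, hence uniqueness. These solutions therefore define a single global one. The estimate \eqref{smooth} is contained in Proposition~\ref{exist}. \qed

\section{Well-posedness on a bounded domain}\label{S4}
This section completes the proof of Theorem~\ref{T2}, for which only the decay rate requires a new argument.

\begin{proof}[Proof of Theorem~\ref{T2}]
All assertions except \eqref{decay} follow from Propositions~\ref{apglob}, \ref{aploc} and~\ref{exist}, exactly as above. Assume \eqref{glob}. Since $|\nabla f|\le1$, Proposition~\ref{curv} at a fixed scale, (L1) and Lemma~\ref{time} give
\begin{equation}\label{unit}
\|f(t)\|_{C^{k+\kappa}(\overline\Omega)}\le C\|f(t-1)\|_\infty,\qquad t\ge1 .
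\end{equation}
Let $\Omega\subset B_R$ and $c=d/(2R^2)$. Since $\A[\nabla f]\ge\frac12\Id$, we have $\Box\big(e^{-ct}(2R^2-|x|^2)\big)\ge0$. Comparing $n\cdot f$ with a multiple of this function yields
\begin{equation}\label{rate}
\|f(t)\|_\infty\le Ce^{-ct}\|f_0\|_\infty .
\end{equation}
Suppose that \eqref{rate} holds for some $c>0$. We have $|\A[P]-\Id|\le|P|^2$ and $\|f_0\|_\infty\le R$. So \eqref{unit} gives
\[
\|(\partial_t-\Delta)f(t)\|_\infty\le Ce^{-3ct}\|f_0\|_\infty,\qquad t\ge1 .
\]
The Dirichlet heat semigroup has norm at most $Ce^{-\lambda_1t}$ on $L^\infty(\Omega)$. Duhamel's formula from time $1$ therefore gives \eqref{rate} with $\min\{2c,\lambda_1\}$ in place of $c$. After finitely many repetitions the rate is $\lambda_1$, and \eqref{decay} follows from \eqref{unit}.
\end{proof}

\section{Ill-posedness above the threshold}\label{S5}
This section proves Theorem~\ref{T3}. Call $u\in C_c^\infty(B_7;\R^N)$ an \emph{obstruction with time $\tau$} if no continuous map on $[0,\tau]\times B_7$ equals $u$ at $t=0$ and solves \eqref{mcf} classically for $t>0$. No boundary condition is imposed in this definition.

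\subsection{Slopes close to one}
\begin{proposition}\label{tent}
Under assumption (i) of Theorem~\ref{T3}, there is an $L$-Lipschitz obstruction.
\end{proposition}
\begin{proof}
Put
\[
\alpha=\arctan L-\frac\pi4,\quad\theta_\pm=\frac\pi4\pm\alpha,\quad\sigma=\frac\alpha4,\quad\eta=\frac{\sigma^2}{10},\quad\tau=\frac{1-\sigma^2}{2d}.
\]
By concavity of $\arctan$ we have $\frac14(L-1)\le\alpha<\frac13$. The assumption on $d$ then implies $57\tau\le29/d\le\eta^2/4$.

Regard $\R^d$ as a subspace of $\R^N$, and define
\[
u_*(x)=\rho(|x|)\frac x{|x|},\qquad\rho(s)=\Big(\min\big\{Ls,\ \sqrt{1+L^2}-Ls\big\}\Big)_+ .
\]
The singular values of $\nabla u_*$ are $|\rho'(s)|$ and $\rho(s)/s$, where $s=|x|$, so $u_*$ is $L$-Lipschitz. It is supported in $B_2$. Its graph consists of the points $R(\cos\theta\,\omega,\sin\theta\,\omega)$, where $\omega\in\mathbb S^{d-1}$ and $(R,\theta)$ lies on one of the arcs
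\begin{gather*}
\Gamma_1=\{\theta=\theta_+,\ 0\le R\le\sec2\alpha\},\qquad\Gamma_3=\{\theta=0,\ R\ge\sec\theta_-\},\\
\Gamma_2=\{0\le\theta\le\theta_+,\ R^2=1+\tan^2(\theta-\theta_-)\}.
\end{gather*}
Note that $R\ge1$ on $\Gamma_2\cup\Gamma_3$ and $R^2\le2$ on $\Gamma_1\cup\Gamma_2$. Let $u$ be a mollification of $u_*$, supported in $B_3$, with $\|u-u_*\|_\infty\le\eta/12$. Suppose that a solution $f$ with datum $u$ exists on $[0,\tau]\times B_7$.

\medskip\noindent\textbf{Step 1: Location of the graph.}
Let $z=(x,y)$ lie on the graph of $f(t_1)$, where $t_1\le\tau$, and assume $\sigma/2\le|z|\le2$. Let $\vartheta\in[0,\frac\pi2]$ be the polar angle of $(|x|,|y|)$. We claim that some $(R,\theta)\in\Gamma_1\cup\Gamma_2\cup\Gamma_3$ satisfies
\begin{equation}\label{near}
\big|R^2-|z|^2-2dt_1\big|\le\eta,\qquad|\theta-\vartheta|\le\sigma/3 .
\end{equation}
Let $V=\operatorname{span}\{x,y\}\subset\R^N$, and let $\Pi$ be the orthogonal projection of $\R^N\times\R^N$ onto $V\times V$. It has rank at most $4$ and fixes $z$. Put $m=|z|^2+2dt_1\le5$ and
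\[
\Psi=|\Pi(F-z)|^2+(|F|^2+2dt-m)^2 .
\]
By \eqref{chain}, $\Box\Psi\ge-8-8|F|^2$. Consider a point where $\Psi+57t$ attains its minimum over $[0,t_1]\times\overline{B_3}$. Since $\Psi(t_1,x)=0$, at that point $\Psi\le57\tau\le\eta^2/4$, and hence $|F|^2\le6$. So the point does not lie over $\partial B_3$, and $\Box(\Psi+57t)\ge1$ there. It must therefore lie at $t=0$.

We have found a point of the graph of $u$ at which $\Psi\le\eta^2/4$. Moving it by at most $\eta/12$ gives a point $Z=R(\cos\theta\,\omega,\sin\theta\,\omega)$ of the graph of $u_*$ with
\[
|\Pi Z-z|\le\eta,\qquad|R^2-m|\le\eta .
\]
The two components of $\Pi Z$ have lengths $c\cos\theta$ and $c\sin\theta$ for some $c\ge0$. Thus $(|x|,|y|)$ is within $\eta$ of the ray of angle $\theta$. This gives $\sin|\theta-\vartheta|\le\eta/|z|\le\sigma/5$, which proves \eqref{near}.

\medskip\noindent\textbf{Step 2: The fold.}
At $x=0$ we would have $\vartheta=\frac\pi2>\theta_++\sigma/3$. So by Step~1, $|F(t,0)|$ never equals $\sigma/2$. Since $|F(0,0)|\le\eta/12$, continuity gives $|F(\tau,0)|<\sigma/2$.

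Let $z(s)=F(\tau,(s,0,\dots,0))$ for $s\ge0$, and let $\vartheta(s)$ be the corresponding angle. Let $s_4$ be the first $s$ with $|z(s)|=2$, and let $s_1$ be the last $s<s_4$ with $|z(s)|=\sigma/2$. Step~1 applies on $[s_1,s_4]$ with $2dt_1=1-\sigma^2$.

At $s_1$, \eqref{near} gives $R<1$. Hence $\theta=\theta_+$ and $\vartheta(s_1)>\frac\pi4$. At $s_4$ it gives $R^2>2$. Hence $\theta=0$ and $\vartheta(s_4)<\theta_-$. By continuity there are $s_1<s_2<s_3<s_4$ with $\vartheta(s_2)=\frac\pi4$ and $\vartheta(s_3)=\theta_-$.

At both $s_2$ and $s_3$, \eqref{near} forces $0<\theta<\theta_+$. So $(R,\theta)\in\Gamma_2$ and
\[
\big||z|^2-\sigma^2-\tan^2(\theta-\theta_-)\big|\le\eta .
\]
At $s_2$ we have $\theta-\theta_-\ge11\sigma/3$, and at $s_3$ we have $|\theta-\theta_-|\le\sigma/3$. Consequently
\[
s_2^2=\tfrac12|z(s_2)|^2\ge6\sigma^2,\qquad s_3^2\le|z(s_3)|^2\le2\sigma^2 .
\]
This contradicts $s_2<s_3$.
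\end{proof}

\subsection{Large slopes in dimension and codimension at least two}
We now start close to a vertical submanifold whose horizontal velocity varies along its vertical lines. The comparison in Step~1 below is a variant of the squared-distance barriers of Ambrosio and Soner \cite{AS}.

\begin{proposition}\label{wall}
For all $d,N\ge2$ there is an obstruction.
\end{proposition}
\begin{proof}
Interchange $x_1$ and $y_1$, and use the coordinates $\zeta=(y_1,x_2,\dots,x_d)$ and $\xi=(x_1,y_2,\dots,y_N)$ on $\R^{d+N}$. Put
\[
Y(\zeta)=(\tfrac12\zeta_2^2,\ \zeta_1\zeta_2,\ 0,\dots,0),\qquad V=\A[\nabla Y]:\nabla^2Y .
\]
Where $\zeta_2=0$, we have $Y=0$ and $V=((1+\zeta_1^2)^{-1},0,\dots,0)$. Let $\tau>0$ be small; the constants below do not depend on it. Choose $u\in C_c^\infty(B_7;\R^N)$ with
\[
u(x)=\tau^{-2}(x_1-\tfrac12x_2^2)\,(1,x_2,0,\dots,0)\qquad\text{for }|x|\le6 .
\]
Suppose that a solution $f$ with datum $u$ exists on $[0,\tau]\times B_7$.

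\medskip\noindent\textbf{Step 1: Location of the graph.}
On the compact set $\{(t,x):|F(t,x)|\le6\}$ consider $W=\xi-Y(\zeta)-tV(\zeta)$, evaluated at $F(t,x)$. Initially $|W|=\tau^2|y_1|\le6\tau^2$. Let $\alpha_i$ and $\beta_i$ be the $\zeta$- and $\xi$-components of an orthonormal tangent basis, and put
\[
E^2=\sum_i|\beta_i-(\nabla Y+t\nabla V)\alpha_i|^2 .
\]
Let $\alpha$ be the square matrix with columns $\alpha_i$, and put $J=\A[\nabla Y]^{-1/2}\alpha$. Orthonormality gives $J^\top J=\Id+O(E+t)$. The matrices $JJ^\top$ and $J^\top J$ have the same eigenvalues, so $\alpha\alpha^\top=\A[\nabla Y]+O(E+t)$. By \eqref{chain},
\[
\Box W=-V+\alpha\alpha^\top:(\nabla^2Y+t\nabla^2V)=O(E+t).
\]
Hence $\Box|W|^2=2W\cdot\Box W-2E^2\le C_0(|W|^2+t^2)$. Also, by \eqref{chain}, the function
\[
\chi=\exp\Big(\frac{|F|^2+2dt-25}{\sqrt\tau}+\frac{144\,t}\tau\Big)
\]
satisfies $\Box\chi\ge0$ where $|F|\le6$.

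Thus $U=e^{-C_0t}|W|^2-C_0\tau^2t-\chi$ satisfies $\Box U\le0$. For small $\tau$ it is negative where $|F|=6$, because $\chi\ge e^{11/\sqrt\tau}$ there. The maximum principle gives $U\le36\tau^4$. Where $|F|\le4$ we have $\chi\le Ce^{-8/\sqrt\tau}$. Therefore
\begin{equation}\label{close}
|W|\le C\tau^{3/2}\qquad\text{wherever }|F|\le4 .
\end{equation}

\medskip\noindent\textbf{Step 2: The fold.}
The paths $z(t,s)=F(t,(s,0,\dots,0))$, $|s|\le1$, lie in the subspace $\{x_2=\dots=x_d=0\}$, which has coordinates $(y_1,\xi)$. Along them $\xi_1=s$. Let $\mathcal T$ be the tube $\{|y_1|\le2,\ |\xi|\le\frac12\}$ in this subspace. By \eqref{close},
\begin{equation}\label{tube}
z(t,s)\in\mathcal T\quad\Longrightarrow\quad\xi=\Big(\frac t{1+y_1^2},0,\dots,0\Big)+O(\tau^{3/2}).
\end{equation}
So, for small $\tau$, the paths avoid the lateral boundary $\mathcal T\cap\{|\xi|=\frac12\}$.

Define $\Theta=-e^{i\pi y_1/2}$ on $\mathcal T$, and $\Theta=1$ elsewhere. This function is continuous off the lateral boundary. Hence $s\mapsto\Theta(z(t,s))$ is a continuous family of loops in the unit circle, based at $1$. At $t=0$ we have $y_1=s/\tau^2$ and $\xi=(s,0,\dots,0)$, so the winding number is one. It is therefore one at $t=\tau$.

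Write $\Theta(z(\tau,s))=e^{i\vartheta(s)}$ with $\vartheta$ continuous, $\vartheta(-1)=0$ and $\vartheta(1)=2\pi$. Choose $s_1<s_2$ with $\vartheta(s_1)=\pi$ and $\vartheta(s_2)=\frac{3\pi}2$. The two corresponding points lie in $\mathcal T$, and have $y_1=0$ and $y_1=1$, respectively. By \eqref{tube},
\[
s_1=\tau+O(\tau^{3/2}),\qquad s_2=\tfrac12\tau+O(\tau^{3/2}).
\]
For small $\tau$ this contradicts $s_1<s_2$.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}
Let $u$ be the obstruction given by Proposition~\ref{tent} or~\ref{wall}, and let $\tau$ be its time. In case (ii) take $L\ge\|\nabla u\|_\infty$. Choose disjoint balls $B_{7r_j}(x_j)$ inside a compact subset of $\Omega$, with $r_j\to0$ and $\sup_jr_j$ as small as we wish. Put
\[
f_0(x)=\sum_jr_j\,u\Big(\frac{x-x_j}{r_j}\Big).
\]
The summands have disjoint supports. So $f_0$ is $L$-Lipschitz, and $\|f_0\|_\infty\le\|u\|_\infty\sup_jr_j$.

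Suppose that $f$ is a classical solution on $[0,T]$, and pick $j$ with $r_j^2\tau\le T$. Then $r_j^{-1}f(r_j^2t,x_j+r_jx)$ solves \eqref{mcf} on $[0,\tau]\times B_7$ with datum $u$, which is impossible. For the same reason, a single summand is a smooth datum without a global classical solution. \qed

\section{Appendix: A Liouville theorem}\label{S6}
This section proves the rigidity statement used in Proposition~\ref{curv}. The identity in Step~1 is Wang's formula \cite{Winv,TW}, which we rederive in a convenient form. Rotations of coordinates are used in a similar way in the Lagrangian setting \cite{CCY}.

\begin{lemma}\label{liouville}
Let $f$ solve \eqref{mcf} on $(-\infty,0]\times\R^d$. Suppose that $\nabla^2f$ is bounded and that $|\nabla f-P|\le1$ for a constant matrix $P$. Then $\nabla^2f\equiv0$.
\end{lemma}
\begin{proof}
By (L1), all derivatives of $f$ of positive order are bounded. Let $\II$ and $\mathbf H$ be the second fundamental form and the mean curvature vector of $M_t$.

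\medskip\noindent\textbf{Step 1: A bounded subsolution.}
The form $q$ of Lemma~\ref{coupling} is negative definite on the graph of $P$. It equals $|z|^2$ on $\{0\}\times\R^N$, and it is at least $-|z|^2$ everywhere. By the min--max principle, it has $d$ eigenvalues in $[-1,0)$ and $N$ eigenvalues in $[1,\infty)$. Let $\R^{d+N}=E_-\oplus E_+$ be the corresponding orthogonal splitting. Then $q(z)\ge|z_+|^2-|z_-|^2$. Tangent vectors of $M_t$ satisfy $q\le0$, and hence $|z_+|\le|z_-|$.

So $M_t$ is locally a graph of slope at most $1$ over $E_-$. Let $F$ be this parametrization, with metric $\g_{ij}=F_i\cdot F_j$, and put $w=\frac12\log\det\g$. The function $w$ depends only on the tangent plane, so it is globally defined, and $0\le w\le\frac d2\log2$. We have $\partial_tF=\g^{ij}F_{ij}$. The operator $\Box=\partial_t-\g^{ij}\partial_{ij}$ is the intrinsic heat operator of the flow.

Fix a point. A linear change of parameters, which changes $w$ by a constant, makes $\g=\Id$ there. Put $\Gamma_{ijk}=F_i\cdot F_{jk}$ and
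\[
X=\sum\Gamma_{ijk}\Gamma_{jik}=\sum\Gamma_{ijk}\Gamma_{kij}.
\]
Then $\partial_k\g_{ij}=\Gamma_{ijk}+\Gamma_{jik}$ and $\Box F_k=-2\sum\Gamma_{ijk}F_{ij}$. It follows that
\begin{align*}
\Box w&=\sum F_k\cdot\Box F_k-\sum|F_{ij}|^2+\tfrac12\sum(\partial_k\g_{ij})^2\\
&=-2X-\big(|\II|^2+|\Gamma|^2\big)+\big(|\Gamma|^2+X\big)=-|\II|^2-X,
\end{align*}
where $|\II|$ and $|\Gamma|$ are Hilbert--Schmidt norms. Next,
\[
0\le\sum(\Gamma_{ijk}+\Gamma_{jki}+\Gamma_{kij})^2=3|\Gamma|^2+6X .
\]
The vectors $F_{ij}$ lie in $E_+$, and unit tangent vectors $e$ have $|e_+|^2\le\frac12$. So the tangential part of $F_{ij}$ is no longer than its normal part, which gives $|\Gamma|\le|\II|$. We conclude that
\begin{equation}\label{subsol}
\Box w\le-\tfrac12|\II|^2 .
\end{equation}

\medskip\noindent\textbf{Step 2: Monotonicity.}
We return to the original coordinates and assume $f(0,0)=0$. For $t<0$ let $\rho=(4\pi|t|)^{-d/2}e^{-|z|^2/(4|t|)}$. The weighted monotonicity formula \cite{Hu,EH} states that
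\[
\frac d{dt}\int_{M_t}v\rho=\int_{M_t}\Big(\Box v-v\Big|\mathbf H-\frac{z^\perp}{2t}\Big|^2\Big)\rho
\]
for bounded $v$ with bounded derivatives. The Gaussian area $\Theta(t)=\int_{M_t}\rho$ is bounded, because $\nabla f$ is. It is nonincreasing. It tends to $1$ as $t\uparrow0$, because the flow is smooth at the origin.

Taking $v=w$ and using \eqref{subsol} gives $\int_{-\infty}^{-1}\int_{M_t}|\II|^2\rho\,dt<\infty$. So there are $t_j\to-\infty$ with $|t_j|\int_{M_{t_j}}|\II|^2\rho\to0$. The maps
\[
u_j(x)=|t_j|^{-1/2}f(t_j,|t_j|^{1/2}x)
\]
are uniformly Lipschitz, and $u_j(0)$ is bounded by Lemma~\ref{time}. Hence $\nabla^2u_j\to0$ in $L^2_{\rm loc}$. By Poincar\'e's inequality, a subsequence converges to an affine map, locally uniformly and with gradients converging almost everywhere. By dominated convergence, $\Theta(t_j)$ tends to the Gaussian area of an affine $d$-plane, which is at most $1$.

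Thus $\Theta\equiv1$, and so $\mathbf H=z^\perp/(2t)$. For a graph this reads $2t\,\partial_tf+(\nabla f)x=f$, that is, $f(t,x)=|t|^{1/2}f(-1,|t|^{-1/2}x)$. Consequently
\[
\|\nabla^2f(-1)\|_\infty=|t|^{1/2}\|\nabla^2f(t)\|_\infty\to0\qquad\text{as }t\uparrow0,
\]
and $\nabla^2f\equiv0$.
\end{proof}

\end{document}
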